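\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\del{\partial}
\newcommand\eps{\varepsilon}
\newcommand\Bcal{\mathcal B}
\newcommand\gt{{\widetilde g}}
\newcommand\Inj{\text{\bf Inj}}
\newcommand\Boost{\text{\bf Boost}}
\newcommand\vol{\text{\bf Vol}}
\newcommand\Riem{\text{\bf Rm}}
\newcommand\expb{\text{\bf exp}}
\newcommand\step[1]{\medskip\noindent{\sl #1}\ }

\begin{document}

\title{Boosts and the Injectivity Radius\\ of Lorentzian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the injectivity radius of an observer in a spacetime with bounded curvature. Chen and LeFloch stated a lower bound for it in terms of the volume of a small geodesic ball, and asked whether the full ball could be used. We show that both versions are false in every dimension $n+1\geq 3$, even for flat, complete, globally hyperbolic spacetimes. The obstruction is the boost that an observer acquires around a short loop. We then prove an estimate which accounts for this boost and is optimal up to a dimensional constant. It uses the volume of the full ball, holds in every signature, and requires no derivative of the curvature. As a consequence, the inequality asked for by Chen and LeFloch does hold for every observer whose world line maximizes proper time, and on all orientable surfaces.
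\end{abstract}

\section{Introduction}

\subsection*{Aims of this paper}

In Riemannian geometry, a curvature bound and a lower volume bound control the injectivity radius. Our purpose is to determine what becomes of this principle for an indefinite metric.

The new feature is that the Lorentz group is not compact. Two short geodesics issuing from an observer may meet again and carry the observer's velocity to two very different vectors. When this happens, the geodesic ball may overlap itself only in a thin region, which its volume does not detect. We show that this phenomenon occurs, that it is the only obstruction, and that it is excluded by a natural causal condition on the observer.

\subsection*{Earlier work}

The Riemannian estimate is due to Cheeger, Gromov, and Taylor \cite{CGT}. The Lorentzian framework used here was introduced by Chen and LeFloch \cite{CL}. Let $(M,g)$ be a time-oriented Lorentzian $(n+1)$-manifold. An {\sl observer} $(p,T)$ is a point together with a future-oriented unit time-like vector. It determines the inner product $g_T=g_p+2\,g_p(T,\cdot)\otimes g_p(T,\cdot)$ on $T_pM$, with norm $|\cdot|$ and balls $B_T(0,r)$. We set $\Bcal_T(p,r):=\expb_p(B_T(0,r))$. The injectivity radius $\Inj_g(M,p,T)$ is the supremum of the radii $r$ for which $\expb_p$ is a diffeomorphism from $B_T(0,r)$ onto its image.

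Let $P_x$ denote parallel transport along $t\mapsto\expb_p(tx)$, $t\in[0,1]$. Our standing assumption is that $\expb_p$ is defined on $B_T(0,r_0)$ and that
\be\label{curv}
\big|P_x^{-1}\,\Riem_g(P_xX,P_xY)P_xZ\big|\leq r_0^{-2}\,|X|\,|Y|\,|Z|
\ee
for all $x\in B_T(0,r_0)$ and $X,Y,Z\in T_pM$. This is implied by the curvature hypothesis of \cite{CL}. The main theorem there (Theorem~1.1, restated in \cite[Theorem~3.3]{LeFloch}; we use the numbering of the arXiv versions) asserts that
\be\label{old}
\frac{\Inj_g(M,p,T)}{r_0}\geq c(n)\,\frac{\vol_g\big(\Bcal_T(p,c(n)r_0)\big)}{r_0^{n+1}}.
\ee
Two questions are raised in \cite{CL}. The first is whether one has the stronger inequality
\be\label{asked}
\frac{\Inj_g(M,p,T)}{r_0}\geq c(n)\,\frac{\vol_g\big(\Bcal_T(p,r_0)\big)}{r_0^{n+1}}.
\ee
The second is whether the bound on $\nabla\Riem_g$, assumed in \cite[Corollary~9.2]{CL} for metrics of arbitrary signature, can be removed. We know of no later improvement or correction of \eqref{old}.

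Other injectivity estimates rely on a given foliation; see \cite[Theorem~3.1]{CL} and, for null cones, Klainerman and Rodnianski \cite{KR} and Grant and LeFloch \cite{GL}. The regularity theory of \cite{CL2} takes an injectivity radius bound as a hypothesis. Our counterexamples do not contradict any of these results. The non-compactness of the Lorentz group is also a known difficulty for the convergence of spacetimes; see Anderson \cite{Anderson} and Burgos, Flores, and S\'anchez \cite{BFS}.

From \cite{CGT,CL} we take the strategy of pulling the metric back to the tangent space and counting pre-images. The comparison of short loops with affine motions is in the spirit of Buser and Karcher \cite{BK}. We exclude torsion by a variant of the center of mass of Grove and Karcher \cite{GK}. To reach the full ball, where no Bishop--Gromov inequality is available, we adapt the counting argument behind Kac's recurrence lemma \cite{Kac}.

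\subsection*{Outline of this paper}

Section~\ref{prelim} contains the basic estimates on geodesics. In Section~\ref{flat} we study flat examples and prove the following result, in which $\omega_{n+1}$ is the volume of the Euclidean unit ball.

\begin{theorem}[Volume does not control the injectivity radius]\label{false}
For every $n\geq2$ there exist a flat, geodesically complete, globally hyperbolic $(n+1)$-manifold $M$ with compact Cauchy hypersurfaces, a point $p\in M$, and a constant $i_0$ with the following property. For every $r_0>0$, some observer $(p,T)$ satisfies
$$
\Inj_g(M,p,T)\leq i_0,\qquad
\vol_g\big(\Bcal_T(p,r)\big)\geq\tfrac12\,\omega_{n+1}\,r^{n+1}\quad(0<r\leq r_0).
$$
In particular, neither \eqref{old} nor \eqref{asked} holds with any constant $c(n)>0$.
\end{theorem}

We now introduce the quantity missing from \eqref{old}. If $v,w\in B_T(0,r_0)$ have the same image under $\expb_p$, set
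$$
G(v,w):=P_w^{-1}P_v,\qquad \beta(v,w):=\log\|G(v,w)\|,
$$
where $\|\cdot\|$ is the operator norm for $g_T$. Thus $\beta(v,w)$ is the hyperbolic angle between the transported observers $P_vT$ and $P_wT$. The {\sl boost radius} is
$$
\Boost_g(M,p,T):=\sup\big\{r\leq r_0\ \big/\ \beta(v,w)\leq\log2\ \text{ for all such } v,w\in B_T(0,r)\big\}.
$$
These definitions make sense in any signature (Section~\ref{prelim}). Our main result is proved in Sections~\ref{loop} and~\ref{mainproof}.

\begin{theorem}[Injectivity radius of an observer]\label{main}
Let $(M,g)$ be a pseudo-Riemannian $(n+1)$-manifold of any signature, and let $(p,T)$ be an observer satisfying \eqref{curv}. Then, with a constant $c(n)>0$ depending only on $n$,
\be\label{new}
c(n)\,\frac{\vol_g\big(\Bcal_T(p,r_0)\big)}{r_0^{n+1}}
\ \leq\ \frac{\min\big(\Inj_g(M,p,T),r_0\big)}{\Boost_g(M,p,T)}\ \leq\ 1.
\ee
Moreover, any two distinct vectors $v,w\in B_T(0,r_0)$ with $\expb_p(v)=\expb_p(w)$ satisfy
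\be\label{pair}
\frac{|v|+|w|}{r_0}+\beta(v,w)\geq c(n)\,\frac{\vol_g\big(\Bcal_T(p,r_0)\big)}{r_0^{n+1}}.
\ee
\end{theorem}

No hypothesis has been added to those of \cite{CL}, the volume is that of the full ball, and $\nabla\Riem_g$ plays no role. For a Riemannian metric the boost radius equals $r_0$, and \eqref{new} reduces to the estimate of \cite{CGT}. For Lorentzian metrics with $n\geq2$, the lower bound in \eqref{new} is optimal up to the constant, for every order of magnitude of the volume and of the boost radius (Proposition~\ref{sharp}).

In Section~\ref{control} we bound the boost radius from below and obtain estimates in which it no longer appears.

\begin{theorem}[Injectivity radius of Lorentzian manifolds]\label{lorentz}
Let $(M,g)$ be a time-oriented Lorentzian $(n+1)$-manifold, and let $(p,T)$ be an observer satisfying \eqref{curv}. Then
$$
\frac{\Inj_g(M,p,T)}{s}\geq c(n)\,\frac{\vol_g\big(\Bcal_T(p,r_0)\big)}{r_0^{n+1}}
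$$
in each of the following cases.
\begin{itemize}
\item[(i)] $0<s<r_0$, and the world line $\sigma(t)=\expb_p(tT)$, $|t|\leq s$, maximizes proper time among the future-oriented time-like curves in $\Bcal_T(p,r_0)$ with the same end points.
\item[(ii)] $n=1$, $M$ is orientable, and $s=r_0$.
\item[(iii)] $T$ extends to a unit time-like vector field $U$ on $\Bcal_T(p,r_0)$ with $|\nabla_\xi U|_{g_U}\leq\Lambda\,r_0^{-1}|\xi|_{g_U}$ for all $\xi$, and $s=r_0/(1+\Lambda)$.
\end{itemize}
\end{theorem}

Taking $s=r_0/2$ in (i), we see that \eqref{asked} is true for maximizing observers. This applies, for instance, to the comoving observers of any spacetime $(I\times\Sigma,-dt^2+g_t)$, with no bound on the second fundamental form of the slices. By (ii) and Theorem~\ref{false}, inequality \eqref{asked} holds for all oriented spacetimes of a given dimension $n+1$ if and only if $n=1$. Section~\ref{final} contains some final remarks.

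\section{Preliminaries}\label{prelim}

\subsection*{Reference metric}

Manifolds are smooth and without boundary. In arbitrary signature, an observer is a pair $(p,T)$ in which $T$ is a maximal negative definite subspace of $V:=T_pM$. The inner product $g_T$ equals $-g_p$ on $T$ and $g_p$ on $T^\perp$, the two subspaces being orthogonal. The volume element of $g_p$ is the Lebesgue measure of $g_T$, and we write $|E|$ for the measure of $E\subset V$.

Let $S$ be the $g_T$-orthogonal reflection with $g_p=g_T(S\cdot,\cdot)$. Every isometry $A$ of $(V,g_p)$ satisfies $A^{-1}=SA^tS$, so that
$$
\|A^{-1}\|=\|A\|\geq1,\qquad|\det A|=1.
$$
If $g$ is Lorentzian and $A$ preserves the time orientation, the polar decomposition gives $\|A\|=e^\beta$, where $\cosh\beta=-g_p(AT,T)$.

Except in Section~\ref{flat}, we assume \eqref{curv} and rescale so that $r_0=1$. We abbreviate
$$
B_r:=B_T(0,r),\qquad \expb:=\expb_p,\qquad \nu:=\vol_g\big(\Bcal_T(p,1)\big),\qquad \rho:=\Boost_g(M,p,T).
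$$

\subsection*{The radial frame}

For $x\in B_1$ set $\theta_x:=P_x^{-1}\circ d\expb_x:V\to V$. We call $\theta_x\xi$ the {\sl components} of a tangent vector $\xi$ at $x$.

\begin{lemma}[Radial frame]\label{frame}
The map $\expb$ is a local diffeomorphism on $B_1$, and
$$
\theta_xx=x,\qquad\|\theta_x-I\|\leq\tfrac15|x|^2,\qquad\|\theta_x^{-1}-I\|\leq\tfrac14|x|^2.
$$
Equip $B_1$ with the metric $\gt:=\expb^\star g$. If a vector field along a curve $c$ has components $a(t)$, then its covariant derivative has components $\dot a+\Omega_c(\theta_c\dot c)\,a$, where the endomorphism $\Omega_x(u)$ is linear in $u$ and satisfies
$$
\Omega_x(x)=0,\qquad\|\Omega_x(u)\|\leq\tfrac34|x|\,|u|.
$$
\end{lemma}

\begin{proof}
Let $R_x$ be the curvature tensor pulled back to $V$ by $P_x$. The function $J(t):=t\,\theta_{tx}\xi$ represents a Jacobi field, so $J''=-R_{tx}(J,x)x$, $J(0)=0$, and $J'(0)=\xi$. By \eqref{curv} we have $|J''|\leq|x|^2|J|$, whence
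$$
|J(t)-t\xi|\leq\Big(\frac{\sinh(t|x|)}{|x|}-t\Big)|\xi|\leq\tfrac15\,t\,|x|^2|\xi|,\qquad t\in[0,1].
$$
This gives the bounds on $\theta$, while $\theta_xx=x$ holds because the velocity of a geodesic is parallel. Since the frame $P_x$ is parallel along rays, commuting the two covariant derivatives in a variation of rays gives
$$
\Omega_x(\theta_x\xi)=\int_0^1R_{tx}(x,J(t))\,dt .
$$
This vanishes for $\xi=x$, and its norm is at most $\frac35|x||\xi|\leq\frac34|x||\theta_x\xi|$.
\end{proof}

The volume measure $\mu$ of $\gt$ has density $|\det\theta_x|\leq(6/5)^{n+1}$. In particular,
\be\label{trivial}
\nu\leq(6/5)^{n+1}\omega_{n+1}.
\ee

\subsection*{Almost radial geodesics}

The geodesics of $\gt$ are the lifts to $B_1$ of the geodesics of $M$. Two lifts of the same curve which agree at one time agree at all times. The next lemma shows that a geodesic starting near the origin stays close to a ray all the way to the boundary of $B_1$. We fix $C_0:=17e^{20}$.

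\begin{lemma}[Almost radial geodesics]\label{radial}
Let $c:[0,t_1]\to B_1$ be a geodesic of $\gt$ with $c(0)=b$ and $C_0|b|\leq1/2$. Let $y$ be the components of $\dot c(0)$, and let $Q(t)$ be the parallel transport along $c$, expressed in components. Then
$$
|c(t)-ty|\leq C_0|b|,\qquad|t\dot c(t)-c(t)|\leq C_0|b|,\qquad\|Q(t)-I\|\leq C_0|b|.
$$
Moreover, if $|y|+C_0|b|<1$, then the geodesic with these initial data exists in $B_1$ for $t\in[0,1]$.
\end{lemma}

\begin{proof}
Both $I-\theta_x^{-1}$ and $\Omega_x$ vanish on the line $\R x$. Since $|x|\operatorname{dist}(u,\R x)=|x\wedge u|$, Lemma~\ref{frame} yields
$$
|(I-\theta_x^{-1})u|\leq|x\wedge u|,\qquad\|\Omega_x(u)\|\leq|x\wedge u|.
$$
Set $u:=\theta_c\dot c=Qy$ and $z:=tu-c$. Then
$$
\dot Q=-\Omega_c(u)Q,\qquad\dot z=(I-\theta_c^{-1})u-t\,\Omega_c(u)u,\qquad|c\wedge u|=|z\wedge u|\leq|z||u|.
$$
Consider the largest initial interval on which $t|y|\leq2$ and $\|Q\|\leq2$. On it we have $|\dot z|\leq(1+t|u|)|u||z|\leq10|y||z|$, so that $|z|\leq e^{20}|b|$. Next, $\|\dot Q\|\leq4|y||z|$ gives $\|Q-I\|\leq8e^{20}|b|$. The identities
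$$
c-ty=t(Q-I)y-z,\qquad t\dot c-c=\theta_c^{-1}z
$$
give the other two bounds. These bounds imply $\|Q\|\leq3/2$ and $t|y|\leq|c|+1/2<3/2$, so the interval is all of $[0,t_1]$. Finally, if $|y|+C_0|b|<1$, then $(c,u)$ remains in a compact subset of $B_1\times V$ for $t\leq1$.
\end{proof}

If $c_1,c_2$ are lifts of the same geodesic, with parallel transports $Q_1,Q_2$, then the components of their velocities are related by $G(c_1,c_2)$, and
\be\label{trans}
G\big(c_1(t),c_2(t)\big)=Q_2(t)\,G\big(c_1(0),c_2(0)\big)\,Q_1(t)^{-1}.
\ee
Here $Q_1=I$ when $c_1$ lies on a line through the origin.

\section{Flat spacetimes}\label{flat}

The manifolds in this section are quotients of Minkowski space. They are flat and complete, so \eqref{curv} holds for every observer and every $r_0$. The exponential map is the quotient map, centered at a lift of $p$.

\subsection*{A globally hyperbolic counterexample}

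\begin{proof}[Proof of Theorem~\ref{false}]
Let $O$ be a diagonal orthogonal matrix with $Oe_1=-e_1$ and $Oe_n=e_n$. Let $\Gamma$ be the group of isometries of $\R^n$ generated by the translations by $e_1,\ldots,e_{n-1}$ and by $\gamma(x):=Ox+e_n$. It acts freely, and it contains the lattice $\Gamma_0:=\Z^{n-1}\times2\Z$ with index two. We take
$$
M:=\R\times(\R^n/\Gamma),\qquad g:=-dt^2+|dx|^2.
$$
This spacetime is globally hyperbolic with compact slices. It is orientable if $\det O=1$, which can be arranged for $n\geq3$.

Choose a unit vector $\zeta\in\R^n$ with rationally independent coordinates. Set $x_0:=(\zeta_n/2\zeta_1)\,e_1$, so that $b:=\gamma(x_0)-x_0$ is non-zero and orthogonal to $\zeta$. Let $p$ be the image of $(0,x_0)$, and let $T:=\cosh\lambda\ \del_t+\sinh\lambda\ \zeta$. Every spatial vector $\xi$ satisfies
$$
g_T(\xi,\xi)=\xi\cdot\xi+2\sinh^2\!\lambda\ (\zeta\cdot\xi)^2.
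$$
Hence the norm $i_0$ of $b$ does not depend on $\lambda$. Since $\expb_p(b)=p$, we have $\Inj_g(M,p,T)\leq i_0$.

Given $r_0$, only finitely many $\xi\in\Gamma_0\setminus\{0\}$ have Euclidean length less than $2r_0$, and none of them is orthogonal to $\zeta$. For large $\lambda$, all non-zero vectors of $\Gamma_0$ therefore have $g_T$-norm at least $2r_0$. The ball $B_T(0,r_0)$ then embeds in the double cover $\R\times(\R^n/\Gamma_0)$ of $M$. Thus $\expb_p$ is at most two-to-one on this ball, and
\be\label{half}
\vol_g(\expb_p(E))\geq|E|/2\qquad\text{for every Borel set }E\subset B_T(0,r_0).
\ee
This is the desired volume bound. As $r_0\to\infty$, the left-hand sides of \eqref{old} and \eqref{asked} tend to zero, while the right-hand sides stay bounded away from zero.
\end{proof}

The example locates the gap in \cite[Section~7, Step~5]{CL}. There, the $k$-th iterate of a loop of length $l$ is treated as having a lift of length about $kl$. However, the reference metric changes by the holonomy at each turn. Above, the loop has length $i_0$, but its second iterate lifts to a curve ending at $2e_n$, whose $g_T$-norm tends to infinity with $\lambda$. In view of \eqref{half}, the example also contradicts Corollaries~8.2 and~9.2 of \cite{CL}.

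For $n=1$ there is a non-orientable counterexample. Take the quotient of $\R^{1,1}$ by $(t,x)\mapsto(t+1,-x)$, with $p=(0,-1/2)$, $T=(\cosh\lambda,\sinh\lambda)$, and $r_0=1$. The loop vector $(1,1)$ has norm $\sqrt2\,e^{-\lambda}$, which tends to zero as $\lambda\to\infty$. The translations $(2k,0)$ with $k\neq0$ have norm at least $2$, so \eqref{half} still holds.

\subsection*{Optimality of the main estimate}

Let $n\geq2$, and use the null coordinates $u^\pm:=(t\pm x^1)/\sqrt2$ on Minkowski space. For $\lambda,\eps>0$, let $M_{\lambda,\eps}$ be the quotient by
$$
\gamma(u^+,u^-,x^2,x^3,\ldots):=(e^\lambda u^+,e^{-\lambda}u^-,x^2+\eps,x^3,\ldots).
$$
This is the generalized Misner space of Grant \cite{Grant}. We take $p=0$, $T=\del_t$, and $r_0=1$.

\begin{proposition}[Sharpness]\label{sharp}
On $M_{\lambda,\eps}$ one has $\Inj_g(M,p,T)=\eps/2$. Moreover:
\begin{itemize}
\item[(a)] If $0<\eps\leq\lambda\leq1$, then $\eps/(3\lambda)\leq\rho\leq\eps/\lambda$ and $\lambda/C(n)\leq\nu\leq C(n)\lambda$.
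\item[(b)] For all $r>0$, $\ \vol_g(\Bcal_T(p,r))\geq\big(1-C(n)e^{-\lambda}\big)\,\omega_{n+1}r^{n+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
The ball $B_r$ contains a pair $v$, $w=\gamma^kv$ if and only if $|k|\eps<2r$, and such a pair has $\beta(v,w)=|k|\lambda$. This gives the injectivity radius.

In case (a) it also gives $\rho=k_0\eps/2$, where $k_0$ is the least integer with $k_0\lambda>\log2$. The bounds on $\rho$ follow. The set $B_1\cap\{1/4\leq u^+<e^\lambda/4\}$ embeds in the quotient, so $\nu\geq\lambda/C(n)$. The upper bound on $\nu$ follows from Theorem~\ref{main}, whose proof does not use this section.

For (b), if $x$ and $\gamma^kx$ lie in $B_r$ and $k\neq0$, then $|u^+(x)|$ or $|u^-(x)|$ is at most $e^{-\lambda}r$. The complement in $B_r$ of these two slabs embeds in the quotient.
\end{proof}

By (a), the lower bound in \eqref{new} is attained up to a constant, and the orders of magnitude of $\nu$ and $\rho$ can be prescribed independently. The pair $v=0$, $w=\gamma(0)$ shows that \eqref{pair} is sharp too. By (b), even almost maximal volume at all scales gives no bound on the injectivity radius.

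\section{Volume estimate from a single loop}\label{loop}

\subsection*{Local deck transformations}

Let $a\in B_1$ satisfy $\expb(a)=p$ and $C_0|a|\leq1/2$, and set $A_a:=G(0,a)=P_a^{-1}$. Let $U_a$ be the set of $x\in B_1$ for which the geodesic $t\mapsto\expb(tx)$, $t\in[0,1]$, has a lift in $B_1$ starting at $a$. Denote the end point of this lift by $\phi_a(x)$. The lift itself is $t\mapsto\phi_a(tx)$, and its initial velocity has components $A_ax$.

The set $U_a$ is open and star-shaped, and $\phi_a$ is smooth with $\expb\circ\phi_a=\expb$. Hence $\phi_a$ is a local isometry of $\gt$, whose differential in components is $G(x,\phi_a(x))$. Note that $U_0=B_1$ and that $\phi_0$ is the identity. Lemma~\ref{radial}, formula \eqref{trans}, and the uniqueness of lifts give the following properties.
\begin{itemize}
\item[(D1)] If $x\in B_1$ and $|A_ax|+C_0|a|<1$, then $x\in U_a$.
\item[(D2)] If $x\in U_a$, then $|\phi_a(x)-A_ax|\leq C_0|a|$, and $G(x,\phi_a(x))=QA_a$ with $\|Q-I\|\leq C_0|a|$.
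\item[(D3)] If $\phi_a(x)=\phi_{a'}(x)$ for some $x\in U_a\cap U_{a'}$, then $a=a'$.
\end{itemize}

\subsection*{The main proposition}

\begin{proposition}[Loops with bounded holonomy force collapse]\label{key}
For every $H\geq1$ there exist $\eps(H),C_1(H)>0$ with the following property. Let $b\neq0$ satisfy $\expb(b)=p$, and set $A:=P_b^{-1}$. Let $N\geq0$ be an integer such that
$$
N|b|\leq\eps(H),\qquad\|A^k\|\leq H\quad(0\leq k\leq N).
$$
Then:
\begin{itemize}
\item[(a)] There are distinct points $b_0,\ldots,b_N\in\expb^{-1}(p)$ with $|b_k|+\|P_{b_k}^{-1}-A^k\|\leq C_1(H)\,k|b|$.
\item[(b)] $\nu\leq(4H)^{n+1}\omega_{n+1}/(N+1)$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{trivial} we may assume $N\geq1$. Write $\ell:=|b|$ and $\phi:=\phi_b$. The number $\eps=\eps(H)$ will be decreased finitely many times, in terms of $H$ only.

\step{Step 1. Iterating the loop.}
Set $b_0:=0$ and $b_{k+1}:=\phi(b_k)$. If $b_0,\ldots,b_k$ are defined and $k\leq N$, then by (D2)
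$$
b_k=\sum_{j<k}A^{k-1-j}(b_{j+1}-Ab_j),\qquad\text{so}\qquad|b_k|\leq C_0Hk\ell .
$$
For small $\eps$, (D1) gives $b_k\in U_b$. Hence $b_0,\ldots,b_N$ are all defined, and $C_0|b_k|\leq1/2$. We write $A_k,U_k,\phi_k$ for $A_{b_k},U_{b_k},\phi_{b_k}$.

By (D2) we have $A_{j+1}=G(b_j,b_{j+1})A_j=Q_jAA_j$ with $\|Q_j-I\|\leq C_0\ell$. If $\|A_j\|\leq2H$ for all $j<k$, then
$$
\|A_k-A^k\|=\Big\|\sum_{j<k}A^{k-1-j}(Q_j-I)AA_j\Big\|\leq2C_0H^3k\ell\leq1.
$$
By induction, this estimate and the bound $\|A_k\|\leq2H$ hold for all $k\leq N$. With $C_1:=2C_0H^3+C_0^2H$ we obtain the inequality in (a). From (D1) and (D2) we also obtain
\be\label{affine}
\big\{x\in B_1\ \big/\ |A^kx|+C_1k\ell<1\big\}\subset U_k,\qquad
|\phi_k(x)-A^kx|\leq C_1k\ell\ \text{ on }U_k.
\ee

Set $\delta:=1/(16H^2)$ and assume $C_1\eps<\delta$. By \eqref{affine}, $B_\delta\subset U_k$ and $\phi_k(B_\delta)\subset B_{2H\delta}\subset U_1$. For $x\in B_\delta$ and $k<N$, the curve $t\mapsto\phi(\phi_k(tx))$ is a lift of $\expb(tx)$ starting at $b_{k+1}$. Therefore $\phi_k=\phi^k$ on $B_\delta$ for all $k\leq N$. Since $b_k\in B_\delta$, it follows that
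\be\label{add}
\phi_i(b_k)=b_{i+k},\qquad i+k\leq N.
\ee

\step{Step 2. The points $b_k$ are distinct.}
Suppose that $b_{j+q}=b_j$ with $q\geq1$ and $j+q\leq N$. By \eqref{add}, $\phi_q(b_j)=\phi_0(b_j)$, so (D3) gives $b_q=0$ and $\phi_q=\phi_0$. We will construct a fixed point of $\phi$.

Let $X$ be the radial vector field, whose components at $x$ are $x$. In components, $\nabla X$ is the endomorphism $u\mapsto\theta_x^{-1}u+\Omega_x(u)x$. Lemma~\ref{frame} therefore gives $\|\nabla X-I\|\leq|x|^2$. On $B_\delta$, consider the average
$$
Y:=\frac1q\sum_{k=0}^{q-1}\phi_k^\star X .
$$
Set $G_k:=G(x,\phi_k(x))$. By (D2) we have $\|G_k^{\pm1}\|\leq3H$ and $|\phi_k(x)-G_kx|\leq(1+2H)C_0|b_k|$. The field $\phi_k^\star X$ has components $G_k^{-1}\phi_k(x)$. Since $\phi_k$ is a local isometry, its covariant derivative is $G_k^{-1}(\nabla X)_{\phi_k(x)}G_k$. Hence the components $f(x)$ of $Y$ satisfy, for some $C_2=C_2(H)$,
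$$
|f(x)-x|\leq C_2\eps,\qquad\|\nabla Y-I\|\leq9H^2(2H\delta)^2<\tfrac14 .
$$
For small $\eps$, all zeros of $f$ lie in $B_{\delta/2}$, and $f$ has degree one on this ball. At a zero, $df=(\nabla Y)\,\theta_x$ has positive determinant. So $Y$ has exactly one zero $x_*$ in $B_\delta$, and $|x_*|\leq C_2\eps$.

By \eqref{affine}, $|\phi(x_*)|\leq(HC_2+C_1)\eps<\delta$. Near $x_*$ we thus have $\phi_k\circ\phi=\phi_{k+1}$ for $k<q$. Together with $\phi_q=\phi_0$, this shows that $\phi^\star Y=Y$ near $x_*$. Hence $\phi(x_*)$ is a zero of $Y$, and so $\phi(x_*)=x_*$. By (D3), $b=0$. This contradiction completes the proof of (a).

\step{Step 3. Composition up to the boundary.}
We absorb the errors in \eqref{affine} into the linear map $L:=e^{2C_1\ell}A$. Since $C_1N\ell\leq1/2$, for $0\leq i\leq N$ we have
\be\label{Lbounds}
\|L^i\|\leq3H,\qquad\|L^{-i}\|\leq H,\qquad|\det L^{-i}|\geq e^{-(n+1)}.
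\ee
As $e^{-2s}\leq1-s$ on $[0,1/2]$, it follows from \eqref{affine} that $B_1\cap L^{-i}B_1\subset U_i$. We claim that
\be\label{compose}
x\in U_k,\quad|L^i\phi_k(x)|<1,\quad i+k\leq N\qquad\Longrightarrow\qquad x\in U_{k+i}.
\ee

Set $c(t):=\phi_k(tx)$ and $h(t):=|L^ic(t)|$. For small $\eps$ we have $3HC_0|b_k|\leq1/2$, so that $h(0)\leq1/2$. By Lemma~\ref{radial}, wherever $h>0$,
$$
t\,h'(t)\geq h(t)-\big|L^i\big(t\dot c(t)-c(t)\big)\big|\geq h(t)-\tfrac12 .
$$
If $h$ reached the value $1$, it would increase from then on, contrary to $h(1)<1$. Therefore $c$ stays in $B_1\cap L^{-i}B_1\subset U_i$. The curve $\phi_i\circ c$ is then a lift of $\expb(tx)$, and by \eqref{add} it starts at $b_{k+i}$. This proves \eqref{compose}.

\step{Step 4. Counting last visits.}
For $0\leq d\leq N$ set
$$
W_d:=\big\{y\in B_1\ \big/\ |L^iy|\geq1\text{ for }1\leq i\leq d\big\}.
$$
A point $z$ belongs to $L^{-(N-d)}W_d$ exactly when $N-d$ is the last index $i\in\{0,\ldots,N\}$ with $L^iz\in B_1$. These $N+1$ sets are therefore disjoint. By \eqref{Lbounds} they lie in $B_H$, and
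\be\label{kac}
\sum_{d=0}^N|W_d|\leq(eH)^{n+1}\omega_{n+1}.
\ee

Since $\expb$ is a local diffeomorphism, there is a Borel set $E\subset B_1$ which it maps bijectively onto $\Bcal_T(p,1)$. Then $\mu(E)=\nu$. For $0\leq k\leq j\leq N$, let $E_{j,k}$ be the set of $x\in E$ for which $k$ is the largest index in $\{0,\ldots,j\}$ with $x\in U_k$. For each $j$, the sets $E_{j,0},\ldots,E_{j,j}$ partition $E$. By \eqref{compose},
$$
\phi_k(E_{j,k})\subset W_{j-k}.
$$

Suppose that $\phi_k(x)=\phi_{k'}(x')$ with $x,x'\in E$. Applying $\expb$ gives $x=x'$, and then (D3) and Step~2 give $k=k'$. Thus each $\phi_k$ is injective on $E\cap U_k$, so it preserves $\mu$ there, and the images for different $k$ are disjoint. Grouping the pairs $(j,k)$ according to $d=j-k$, we find
$$
(N+1)\,\nu=\sum_{d=0}^N\ \sum_{k=0}^{N-d}\mu\big(\phi_k(E_{k+d,k})\big)
\leq\sum_{d=0}^N\mu(W_d)\leq(6/5)^{n+1}\sum_{d=0}^N|W_d|.
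$$
Since $6e/5<4$, assertion (b) follows from \eqref{kac}.
\end{proof}

\section{Injectivity radius of an observer}\label{mainproof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\expb$ is injective on a ball, then $\beta$ vanishes there. This gives the upper bound in \eqref{new}. For the other two inequalities, let $v\neq w$ have the same image, and set $r:=|v|+|w|$ and $\beta:=\beta(v,w)$. We denote by $C(n)$ various constants depending only on $n$.

\step{Step 1. Closing up a loop.}
Assume that
\be\label{short}
\beta\leq\log2,\qquad C_0r\leq1/2.
\ee
The geodesic $t\mapsto\expb((1-t)v)$ has the lift $t\mapsto(1-t)v$. Its lift starting at $w$ has initial components $-G(v,w)v$, of norm at most $2|v|$. By Lemma~\ref{radial}, this second lift exists on $[0,1]$ and ends at a point $b$ with
$$
\expb(b)=p,\qquad|b|\leq2|v|+C_0|w|\leq C_0r.
$$
The two lifts start at different points, so $b\neq0$. By \eqref{trans}, the map $A:=P_b^{-1}=G(0,b)$ satisfies
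$$
\|A\|\leq(1+C_0r)\,e^\beta\leq\min\big(3,\ e^{\beta+C_0r}\big).
$$

\step{Step 2. Proof of \eqref{pair}.}
If \eqref{short} fails, then \eqref{pair} follows from \eqref{trivial}. Otherwise, set $c_1:=\min(1,\eps(3))/C_0$ and $N:=\lfloor c_1/(r+\beta)\rfloor$. Then $N|b|\leq\eps(3)$, and $\|A^k\|\leq e<3$ for $k\leq N$. Proposition~\ref{key}(b) gives
$$
\nu\leq\frac{C(n)}{N+1}\leq\frac{C(n)}{c_1}\,(r+\beta).
$$

\step{Step 3. Proof of the lower bound in \eqref{new}.}
We claim that
\be\label{goal}
\rho\,\nu\leq C(n)\,r.
\ee
If $r\geq\rho$ or $C_0r>1/2$, this follows from \eqref{trivial} and $\rho\leq1$. Otherwise $v,w\in B_\rho$, so \eqref{short} holds and Step~1 applies. Set
$$
c_2:=\min\Big(\eps(3),\ \eps(9),\ \frac1{2C_1(9)}\Big),\qquad N:=\Big\lfloor\frac{c_2\,\rho}{|b|}\Big\rfloor.
$$

Suppose that $\|A^k\|>3$ for some $k\leq N$, and take the first such $k$. Since $\|A\|\leq3$, we have $\|A^j\|\leq9$ for all $j\leq k$. Proposition~\ref{key}(a), with $H=9$ and with $k$ in place of $N$, provides $b_k\in\expb^{-1}(p)$ such that
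$$
|b_k|+\|G(0,b_k)-A^k\|\leq\rho/2.
$$
By the definition of $\rho$ we have $\|G(0,b_k)\|\leq2$. Hence $\|A^k\|\leq5/2$, a contradiction.

So $\|A^k\|\leq3$ for all $k\leq N$. Proposition~\ref{key}(b) now gives $\nu\leq C(n)|b|/(c_2\rho)$, and \eqref{goal} follows.

By \eqref{goal}, $\expb$ is injective on $B_{c(n)\rho\nu}$, and by \eqref{trivial} we may choose $c(n)$ so that this ball lies in $B_1$. Since $\expb$ is a local diffeomorphism on $B_1$, the proof is complete.
\end{proof}

\section{Lower bounds for the boost radius}\label{control}

In this section $(M,g)$ is Lorentzian and time-oriented, so all the vectors $P_xT$ are future-oriented. By Theorem~\ref{main}, it suffices to show that $\rho\geq c\,s$ in each case of Theorem~\ref{lorentz}.

\subsection*{Maximizing observers}

The idea is the twin paradox: a large boost allows a traveller to leave the world line $\sigma$ and return having aged more. For $0<s\leq1/2$, let $D(s)$ be the supremum of the proper times of the piecewise smooth, future-oriented, time-like curves from $\sigma(-s)$ to $\sigma(s)$ in $\Bcal_T(p,2s)$. Clearly $D(s)\geq2s$.

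\begin{proposition}[Twin paradox]\label{twin}
There is an absolute constant $s_0\in(0,1/2)$ such that, for $0<s\leq s_0$:
\begin{itemize}
\item[(a)] if $D(s)\leq2.1\,s$, then $\rho\geq s_0s$;
\item[(b)] if $\Inj_g(M,p,T)\geq2s$, then $D(s)\leq2.1\,s$.
\end{itemize}
\end{proposition}

\begin{proof}
All implied constants below are absolute. By Lemma~\ref{frame}, $\theta_x=I+O(s^2)$ on $B_{2s}$, and we recall that $\gt(\xi,\xi)=g_p(\theta_x\xi,\theta_x\xi)$.

(a) Suppose that $v,w\in B_{s_0s}$ have the same image $q$ and that $\beta:=\beta(v,w)>\log2$. Then $\kappa:=1/\cosh\beta<4/5$. Consider the geodesic issuing from $q$ with velocity $s\kappa\,P_wT$. Its lifts from $v$ and from $w$ have initial components
$$
y_1=s\,(T+\tanh\beta\ e),\qquad y_2=s\kappa\,T,
$$
respectively, where $e$ is a unit vector orthogonal to $T$. For small $s_0$, Lemma~\ref{radial} shows that both lifts exist on $[0,1]$. Their end points $x_i=y_i+O(s_0s)$ lie in $B_{2s}$, and $\expb(x_1)=\expb(x_2)$.

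The straight segments from $-sT$ to $x_1$ and from $x_2$ to $sT$ lie in $B_{2s}$. Their direction vectors, divided by $s$, are
$$
2T+\tanh\beta\ e+O(s_0),\qquad(1-\kappa)T+O(s_0).
$$
For small $s_0$, these lie in a fixed compact subset of the open future cone, however large $\beta$ is. The images of the two segments therefore join to form a future-oriented time-like curve from $\sigma(-s)$ to $\sigma(s)$, with proper time
$$
s\,\big(\sqrt{3+\kappa^2}+1-\kappa+O(s_0)\big).
$$
The function $\sqrt{3+\kappa^2}+1-\kappa$ is decreasing, and its value at $\kappa=4/5$ is $\sqrt{3.64}+0.2>2.107$. Hence $D(s)>2.1\,s$ if $s_0$ is small enough.

(b) Every competing curve lifts to a curve from $-sT$ to $sT$ in $B_{2s}$. Let $x^0:=-g_p(\cdot,T)$. Every future-oriented time-like vector $\xi$ on $B_{2s}$ satisfies $\sqrt{-\gt(\xi,\xi)}\leq x^0(\theta_x\xi)\leq(1+O(s^2))\,x^0(\xi)$. Integrating gives $D(s)\leq2s\,(1+O(s^2))$.
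\end{proof}

\begin{proof}[Proof of Theorem~\ref{lorentz}(i)]
A subsegment of a maximizing segment is maximizing, so $D(s_0s)=2s_0s$. Proposition~\ref{twin}(a) gives $\rho\geq s_0^2s$.
\end{proof}

Proposition~\ref{twin} also has a two-sided consequence. With $\tau:=\sup\{s\leq s_0\ /\ D(s)\leq2.1\,s\}$, it gives, together with Theorem~\ref{main},
$$
c(n)\,\nu\,\tau\leq\min\big(\Inj_g(M,p,T),1\big)\leq\tau/s_0 .
$$
Thus, when the volume is bounded below, the injectivity radius is comparable to the time during which the observer's own world line almost maximizes proper time.

\subsection*{Surfaces}

\begin{proof}[Proof of Theorem~\ref{lorentz}(ii)]
We show that $\rho\geq1/(8C_0)$. Suppose that $v,w\in B_{1/(8C_0)}$ have the same image $q$ and that $\beta:=\beta(v,w)>\log2$. The map $G:=G(v,w)$ preserves both the orientation and the time orientation. So $G=\operatorname{diag}(e^\beta,e^{-\beta})$ in a $g_T$-orthonormal basis of null vectors. Consider the rectangle
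$$
\mathcal R:=\big\{y\ \big/\ |y_1|\leq e^{-\beta}/2,\ |y_2|\leq1/2\big\},
$$
on which $|y|$ and $|Gy|$ are at most $1/\sqrt2$.

By Lemma~\ref{radial}, for $y\in\mathcal R$ the geodesic from $q$ with velocity $P_vy$ has lifts on $[0,1]$ starting at $v$ and at $w$. Their end points $f_v(y)$ and $f_w(y)$ depend continuously on $y$, and
$$
|f_w(y)-f_v(y)-(G-I)y|\leq C_0(|v|+|w|)<1/4.
$$
On $\del\mathcal R$ we have $|(G-I)y|\geq(1-e^{-\beta})/2>1/4$. Since $G-I$ is invertible, $f_w-f_v$ has non-zero degree and vanishes at some $y$. The two corresponding lifts coincide, so $v=w$ and $\beta=0$, a contradiction.
\end{proof}

\subsection*{Manifolds with a reference vector field}

\begin{proof}[Proof of Theorem~\ref{lorentz}(iii)]
Let $|x|=1$ and $\gamma(t):=\expb(tx)$. The curve $t\mapsto P_{tx}^{-1}U$ starts at $T$ and lies in the hyperbolic space of future-oriented unit vectors at $p$. Let $d(t)$ be its distance from $T$. Its speed is
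$$
|\nabla_{\dot\gamma}U|_{g_U}\leq\Lambda\,|\dot\gamma|_{g_U}\leq\Lambda\,e^{d(t)},
$$
so $e^{-d(t)}\geq1-\Lambda t$. Hence $e^{d}\leq4/3$ as long as $\Lambda t\leq1/4$. Since $U$ is single-valued, the triangle inequality gives $e^{\beta(v,w)}\leq16/9<2$ whenever $v,w\in B_{1/(4+4\Lambda)}$ have the same image. Thus $\rho\geq1/(4+4\Lambda)$.
\end{proof}

The dependence on $\Lambda$ is optimal. On $M_{\lambda,\eps}$ with $\eps\leq\lambda\leq1$, the field $U=\cosh(\lambda x^2/\eps)\,\del_t+\sinh(\lambda x^2/\eps)\,\del_{x^1}$ is well defined and satisfies the hypothesis with $\Lambda=\lambda/\eps$. By Proposition~\ref{sharp}, the injectivity radius is then comparable to $\nu/(1+\Lambda)$.

\section{Final remarks}\label{final}

\subsection*{The threshold in the boost radius}

The number $\log2$ can be replaced by $\log H$ for any $H>1$. In Steps~1 and~3 of Section~\ref{mainproof}, one takes $r$ small in terms of $H$ and uses $2H$ and $4H^2$ in place of $3$ and $9$. In particular, if $\beta\leq\log H$ on the whole ball $B_T(0,r_0)$, then \eqref{asked} holds in every signature with a constant $c(n,H)$. We have not determined the optimal dependence of this constant on $H$.

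\subsection*{The size of the curvature}

The curvature enters the proofs only through Lemma~\ref{frame}. Suppose that $r_0^{-2}$ in \eqref{curv} is replaced by $K^2r_0^{-2}$ with $0<K<\pi$. The Jacobi fields in that lemma then satisfy $|J|''\geq-K^2|x|^2|J|$ wherever $J\neq0$, and Sturm comparison gives $\|\theta_x^{-1}\|\leq K/\sin K$. The lemma therefore holds with constants depending on $K$, and so do Theorems~\ref{main} and~\ref{lorentz}. This is the whole range in which the curvature bound excludes conjugate points.

\end{document}
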